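\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\IP}{\mathrm{IP}}

\title{Obstacles to Multiple Recurrence Cannot Be Listed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no family of obstacles with short descriptions can characterize the sets of multiple recurrence. Suppose each obstacle in a proposed list can be specified on $\{1,\dots,N\}$ with $(\log N)^{O(1)}$ bits. We construct a set $S$ that escapes all of them, together with a finite coloring of $\N$ that has no monochromatic four-term arithmetic progression with common difference in $S$. For three-term progressions the same holds up to nearly $(\log N)^2$ bits. Nil-Bohr sets need only $O(\log N)$ bits, so this contains Alweiss's counterexample to the higher-order Katznelson question. We also answer both of Alweiss's questions about finite fields in the negative. In particular, for every odd prime $p$, the obstacles to three-term progressions in $\F_p^n$ are not accounted for by quadratic forms, or by polynomials of any prescribed degree.
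\end{abstract}

\section{Introduction}\label{section:introduction}

For which sets $S\subset\N$ does van der Waerden's theorem remain true when the common difference is required to lie in $S$? For progressions with two terms, the classical obstacles come from rotations of tori. Katznelson's question, which goes back to Veech \cite{veech} and was given its combinatorial form in \cite{katznelson}, asks whether these are the only ones. For longer progressions there are further obstacles coming from nilmanifolds, and Huang, Shao, and Ye \cite{hsy} asked whether those complete the list. Alweiss \cite{alweiss} showed that they do not. Green \cite{green} has given an exposition of his example, and Alweiss and Farhangi \cite{af} have used it to disprove the conjecture that $2$-large sets are large.

One new obstacle leaves open the possibility that a longer list would work. Alweiss suspected that there is no reasonable criterion for multiple recurrence at all \cite[Section 3]{alweiss}. The first aim of this paper is to prove a precise form of this statement.

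We begin with the definitions. We write $[N]=\{1,\dots,N\}$ and $e(x)=e^{2\pi ix}$. The nearest integer to $x$ is $\lfloor x\rceil=\lfloor x+1/2\rfloor$, and $\|x\|=|x-\lfloor x\rceil|$.

\begin{definition}[Topological multiple recurrence]
A set $S\subset\N$ is a set of \emph{topological $d$-recurrence} if every finite coloring of $\N$ has a monochromatic $(d+1)$-term arithmetic progression whose common difference lies in $S$. Following \cite{bgl}, it is \emph{large} if this holds for every $d$.
\end{definition}

Replacing finite colorings by sets of positive upper Banach density gives the stronger property of \emph{measurable $d$-recurrence}.

\begin{definition}[Nil-Bohr set]
Put $L(x)=x$ and $L(x_1,\dots,x_\ell)=x_1\lfloor L(x_2,\dots,x_\ell)\rceil$. A \emph{special generalized polynomial} of degree $j_1+\dots+j_\ell$ is a function $L(a_1n^{j_1},\dots,a_\ell n^{j_\ell})$ with $a_i\in\R$ and $j_i\in\N$. A \emph{nil-Bohr set} is a set containing $\{n\in\N:\|P_i(n)\|<\eps\text{ for all }i\}$ for some $\eps>0$ and finitely many special generalized polynomials $P_i$.
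\end{definition}

This agrees with the definition through nilsystems \cite[Theorems B and 4.2.11]{hsy}, and every large set meets every nil-Bohr set \cite[Theorem A(1)]{hsy}.

A list of obstacles is a family $\B$ of sets that every set of recurrence has to meet. The list is complete if meeting all members of $\B$ is also sufficient for recurrence. A complete list always exists, since one can take a set for each coloring. What one hopes for is a list whose members have short descriptions. We measure this by counting.

\begin{definition}[Entropy]
A family $\B$ of subsets of $\N$ has \emph{entropy at most $H$} if, for all large $N$, there are at most $e^{H(N)}$ different sets $B\cap[N]$ with $B\in\B$. We call a function $H\ge1$
\begin{align*}
&\text{\emph{$3$-admissible} if}\quad H(N)=o\left(\Big(\frac{\log N}{\log\log N}\Big)^2\right),\\
&\text{\emph{$4$-admissible} if}\quad \log H(N)=o\left(\frac{(\log\log N)^2}{\log\log\log N}\right).
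\end{align*}
\end{definition}

Every power of $\log N$ is $4$-admissible. We need one more standard notion.

\begin{definition}[$\IP_r^*$ set]
An \emph{$\IP_r$ set} is the set of all nonempty subset sums of $r$ positive integers. A set is \emph{$\IP_r^*$} if it meets every $\IP_r$ set.
\end{definition}

\begin{theorem}\label{thm:main}
Let $k\in\{3,4\}$. Let $\B$ be a countable union of families of $k$-admissible entropy, and suppose that each $B\in\B$ is $\IP_r^*$ for some $r$. Then there is a set $S\subset\N$ which meets every member of $\B$, and a coloring of $\N$ with $2^{14}$ colors which has no monochromatic $k$-term arithmetic progression with common difference in $S$.
\end{theorem}

The $\IP_r^*$ hypothesis costs nothing, because it holds for every valid list of obstacles. This gives the following consequence.

\begin{corollary}\label{cor:nolist}
Let $d\ge3$, and let $\B$ be a countable union of families of entropy $(\log N)^{O(1)}$. Then the sets which meet every member of $\B$ are not exactly the sets of topological $d$-recurrence. Nor are they exactly the sets of measurable $d$-recurrence, or the large sets. For $3$-admissible entropy the same holds with $d=2$.
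\end{corollary}

Nil-Bohr sets of bounded complexity have entropy $O(\log N)$. So the case $k=3$ of Theorem~\ref{thm:main} contains the main theorem of \cite{alweiss}, with a proof that uses no equidistribution theory (see Section~\ref{section:deductions}).

There is also a version for colorings and for orbits of dynamical systems. Let $X$ be a compact metric space and $\Y$ a family of sequences $y:\N\to X$. We say that $\Y$ is \emph{$k$-admissible} if for each $\eps>0$ there is a $k$-admissible $H$ with the following property. For all large $N$ there are at most $e^{H(N)}$ maps $[N]\to X$ such that every $y\in\Y$ is uniformly within $\eps$ of one of them on $[N]$.

\begin{theorem}\label{thm:orbits}
Let $k\in\{3,4\}$, and let $\Y_1,\Y_2,\dots$ be $k$-admissible families, with values in possibly different spaces. There is a set $S\subset\N$ such that the following hold.
\begin{enumerate}[(i)]
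\item Some coloring of $\N$ with $2^{14}$ colors has no monochromatic $k$-term progression with common difference in $S$.
\item For every $y\in\bigcup_m\Y_m$ and every $\eps>0$, there are arbitrarily long progressions with common difference in $S$ whose image under $y$ has diameter less than $\eps$.
\end{enumerate}
\end{theorem}

For $k=4$, a single set $S$ therefore defeats all of the following at once.
\begin{itemize}
\item All finite colorings whose restriction to $[N]$ has Kolmogorov complexity $(\log N)^{O(1)}$.
\item All sequences $\sum_j(e(\alpha_jn)-1)\bmod\Z[i]$ with $0<\alpha_j\le2^{-j}$, which are the obstacles of \cite{alweiss}. On $[N]$ it is enough to know $O(\log N)$ of the $\alpha_j$, each to $O(\log N)$ bits.
\item All orbits of skew products $(x,w)\mapsto(x+\alpha,w+f(x))$ on tori with $f$ real-analytic. Split these into countably many families by the rate of exponential decay of $\widehat f$. It is then enough to know $\alpha$, the starting point, and $(\log N)^{O(1)}$ Fourier coefficients, each to $O(\log N)$ bits.
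\end{itemize}

Our second aim concerns finite fields. Alweiss's example rests on a quadratic expression of infinite rank, which in $\Z$ is not a generalized polynomial. Over a finite field such an expression is an ordinary quadratic form. He therefore asked whether quadratics give all the obstacles to three-term progressions in $\F_p^n$, and in $\Z/p$ \cite[Section 3]{alweiss}. We show that both answers are negative. Below, $\F_p^\omega$ is the increasing union of the spaces $\F_p^L$.

\begin{theorem}\label{thm:field}
Let $p$ be an odd prime and $D\ge1$. There is a set $S\subset\F_p^\omega\setminus\{0\}$ with the following properties.
\begin{enumerate}[(i)]
\item Some finite coloring of $\F_p^\omega$ has no monochromatic triple $x,x+s,x+2s$ with $s\in S$.
\item For every $K$ there is an $L$ such that any $K$ polynomials on $\F_p^L$ of degree at most $D$ and with zero constant term have a common zero in $S\cap\F_p^L$.
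\end{enumerate}
\end{theorem}

Thus the Cayley $3$-graphs generated by the sets $S\cap\F_p^L$ have bounded chromatic number, but their generating sets cannot be covered by boundedly many sets $\{P\ne0\}$. Alweiss's question is the case $D=2$.

\begin{theorem}\label{thm:cyclic}
For every $K$ and every sufficiently large prime $p$ there is a set $S\subset\Z/p$ with the following properties. Some coloring of $\Z/p$ with $2^{14}$ colors has no monochromatic triple $x,x+s,x+2s$ with $s\in S$. For any polynomials $P_1,\dots,P_K$ over $\Z/p$ of degree at most $2$ with $P_j(0)=0$, there is $s\in S$ with $\|P_j(s)/p\|<1/K$ for all $j$.
\end{theorem}

Before giving the proofs, we describe the earlier work that they draw on. Bri\"et and Green \cite{bg} and Bri\"et and Labib \cite{bl} used locally decodable codes to construct multiple correlation sequences, or dual functions, of unexpectedly high entropy. They deduced that these cannot be uniformly approximated by averages of nilsequences or polynomial phases of the expected degree. The idea of winning by an entropy count is theirs, and the gap between $\log N$ and $(\log N)^2$ is the one exploited in \cite{bg}. The codes we use are those of Yekhanin \cite{yekhanin} and Efremenko \cite{efremenko}, built on the constructions of Barrington, Beigel, and Rudich \cite{bbr} and Grolmusz \cite{grolmusz}. Coloring by a sum of exponentials modulo a lattice is taken from \cite{alweiss}. Our contribution is a way to turn such a code into a set that meets every listed obstacle, while keeping an exact coloring with a fixed number of colors. Theorem~\ref{thm:field} uses a different idea and no codes.

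\section{Proof of Theorem~\ref{thm:main}}

Fix $k\in\{3,4\}$. The plan is to find $n$ different $\IP_r$ sets in $[N]$, where $n$ is much larger than the entropy. In each of them we choose one generator at random, and put into $S$ all the sums that use it. An $\IP_r^*$ set meets each of the $n$ sets, so the chance that it misses $S$ is exponentially small in $n$. The difficulty is to arrange that every outcome can be colored.

\subsection{Building the matching families}

Set
\[
(q,Z,\sigma)=(3,\{0,1\},2)\ \text{ if }k=3,\qquad
(q,Z,\sigma)=(6,\{0,3,4\},1)\ \text{ if }k=4.
\]

\begin{definition}[Matching family]
A \emph{matching family} of size $n$ and dimension $h$ consists of vectors $U_1,\dots,U_n,V_1,\dots,V_n\in\{0,\dots,q-1\}^h$ such that, modulo $q$,
\[
U_u\cdot V_u=\sigma\quad\text{for all }u,\qquad U_u\cdot V_v\in Z\quad\text{for }u\ne v.
\]
\end{definition}

The next lemma is known \cite{bbr,grolmusz}. We include its short proof.

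\begin{lemma}\label{lem:matching}
If $k=3$, then for every $h\ge2$ there is a matching family of size $\binom h2$ and dimension $h$. If $k=4$, then for every $\ell\ge2$ there is one of size $\ell^\ell$ whose dimension satisfies $\log h=O(\sqrt\ell\log\ell)$.
\end{lemma}

\begin{proof}
For $k=3$, let $U_u=V_u$ run over the indicator vectors of the two-element subsets of $[h]$.

For $k=4$, index the family by words $u\in[\ell]^\ell$. Given two words $u,v$, let $z_i$ be the indicator that $u_i=v_i$, and let $j=\sum_i(1-z_i)$. For $p\in\{2,3\}$, let $p^a$ be the least power of $p$ exceeding $\sqrt\ell$. By Lucas's theorem,
\[
f_p=\prod_{t=0}^{a-1}\left(1-\binom{j}{p^t}^{p-1}\right)
\]
is $1$ modulo $p$ when $p^a\mid j$, and $0$ modulo $p$ otherwise. Now $\binom j{p^t}$ is an elementary symmetric polynomial in the $1-z_i$. Hence $f_p$ is an integer polynomial in the $z_i$ of degree at most $p^a-1\le s:=\lfloor3\sqrt\ell\rfloor$.

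The product of the two prime powers exceeds $\ell$, so both divide $j$ only when $u=v$. Therefore $f=3f_2+4f_3$ is $1$ modulo $6$ when $u=v$, and lies in $\{0,3,4\}$ modulo $6$ otherwise. Write
\[
f\equiv\sum_{|I|\le s}c_I\prod_{i\in I}z_i\pmod 6,\qquad 0\le c_I\le5.
\]
Use one coordinate for each pair $(I,w)$ with $|I|\le s$ and $w\in[\ell]^I$. In that coordinate, let $V_v$ be the indicator that $v|_I=w$, and let $U_u$ be $c_I$ times the indicator that $u|_I=w$. Then $U_u\cdot V_v\equiv f\pmod 6$, and $h\le(s+1)\ell^{2s}$.
\end{proof}

Attach to these data the polynomial
\[
P(z)=\prod_{\zeta\in Z}\big(z-e(\zeta/q)\big)=\sum_{t=0}^{k-1}\lambda_tz^t.
\]
Its coefficients lie in $\Z[\omega]$, where $\omega=e(1/3)$. They satisfy $\sum\lambda_t=P(1)=0$ and $\sum|\lambda_t|\le8$. Since $|P'|\le24$ on the unit disc,
\begin{equation}\label{eq:lip}
|P(e(a))-P(e(b))|\le151\,|a-b|.
\end{equation}
Also, $|P(e(\sigma/q))|$ equals $3$ when $k=3$ and $2\sqrt3$ when $k=4$. For a complex-valued function $F$, put
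\[
D_dF(x)=\sum_{t=0}^{k-1}\lambda_tF(x+td).
\]
If $F(x)=\sum_ue(\beta_ux)$, then
\begin{equation}\label{eq:symbol}
D_dF(x)=\sum_uP(e(\beta_ud))\,e(\beta_ux).
\end{equation}

\subsection{The coloring}

\begin{lemma}\label{lem:coloring}
Let $G$ be $\Z$ or $\Z/p$, let $S\subset G$, and let $F:G\to\C$ satisfy $1<|D_dF(x)|<7$ for all $x\in G$ and $d\in S$. Then $G$ has a coloring with $2^{14}$ colors and no monochromatic $k$-term progression with common difference in $S$.
\end{lemma}

\begin{proof}
Write $F(x)=a+b\omega$ with $a,b\in\R$, and color $x$ by the pair $(\lfloor16a\rfloor,\lfloor16b\rfloor)$ modulo $128$. If $x$ and $x'$ have the same color, then $F(x')-F(x)$ is within $1/8$ of the lattice $8\Z[\omega]$. This lattice is mapped into itself by each $\lambda_t$. So for a monochromatic progression,
\[
D_dF(x)=\sum_t\lambda_t\big(F(x+td)-F(x)\big)
\]
is within $1$ of the lattice. Nonzero lattice points have modulus at least $8$, so $|D_dF(x)|$ is at most $1$ or at least $7$.
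\end{proof}

\subsection{Projecting to $\Z$}

We first work at a single scale. Call a set $E\subset[N]$ \emph{$r$-blocking} if it meets every $\IP_r$ set contained in $[N]$.

\begin{lemma}\label{lem:scale}
Take a matching family of size $n$ and dimension $h$. Let $r,W\in\N$, and put
\[
M=6\cdot10^4\,nh,\qquad N=WM^{rh+1}.
\]
Let $\E$ be a collection of fewer than $e^{n/r}$ $r$-blocking subsets of $[N]$. Then there are a set $S\subset[N]\cap W\Z$ and numbers $\beta_1,\dots,\beta_n\ge0$ such that the following hold.
\begin{enumerate}[(i)]
\item $S$ meets every member of $\E$.
\item $N\beta_u\in\Z$ for all $u$, and $\sum_u\beta_u\le1/W$.
\item For each $d\in S$ there is a $v$ with
\[
2.9\le|P(e(\beta_vd))|\le3.5,\qquad\sum_{u\ne v}|P(e(\beta_ud))|\le0.1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Divide the base $M$ digit positions $1,\dots,rh$ into $r$ consecutive blocks of length $h$. For $b\in[r]$ and $v\in[n]$, write $V_v$ into block $b$ by setting
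\[
g_{b,v}=W\sum_{j=1}^hV_v(j)\,M^{(b-1)h+j}.
\]
This is positive because $V_v\ne0$. For a nonempty $A\subset[r]$, let $d(A,v)=\sum_{b\in A}g_{b,v}$. For each fixed $v$, these numbers form an $\IP_r$ set contained in $[N]\cap W\Z$.

Choose $\rho(1),\dots,\rho(n)\in[r]$ uniformly and independently, and let
\[
S=\{d(A,v):v\in[n],\ \rho(v)\in A\subset[r]\}.
\]
Fix $E\in\E$. For each $v$ there is a nonempty $A_v$ with $d(A_v,v)\in E$. If $S$ misses $E$, then $\rho(v)\notin A_v$ for every $v$. This has probability at most $(1-1/r)^n\le e^{-n/r}$. By the union bound, we can fix $\rho$ so that (i) holds.

Now define
\[
\beta_u=\frac1{qW}\sum_{j=1}^hU_u(j)\,M^{-(\rho(u)-1)h-j}.
\]
Since $q\mid M$, we have $N\beta_u\in\Z$. Also $\beta_u\le2/(WM)$, and (ii) follows.

For (iii), let $d=d(A,v)\in S$, and write $d=W\sum_{i=1}^{rh}y_iM^i$ with $0\le y_i<q$. The digits in block $b$ form the vector $V_v$ if $b\in A$, and the zero vector otherwise. In the number $d/(qWM^i)$, the digits above position $i$ contribute an integer, again because $q\mid M$. The digits below position $i$ contribute at most $2/M$. Thus $d/(qWM^i)$ is within $2/M$ of $y_i/q$ modulo $1$. It follows that $\beta_ud$ is within $10h/M$ of $\kappa_u/q$ modulo $1$, where
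\[
\kappa_u=\begin{cases}U_u\cdot V_v&\text{if }\rho(u)\in A,\\0&\text{otherwise.}\end{cases}
\]
By \eqref{eq:lip},
\[
|P(e(\beta_ud))-P(e(\kappa_u/q))|\le1510\,h/M<0.03/n.
\]
For $u\ne v$ we have $\kappa_u\in Z$ modulo $q$, so $P(e(\kappa_u/q))=0$. Since $\rho(v)\in A$, we have $\kappa_v=\sigma$ modulo $q$. This proves (iii).
\end{proof}

\begin{lemma}\label{lem:parameters}
Let $H$ be $k$-admissible, and fix $r$ and $W$. The matching family in Lemma~\ref{lem:scale} can be chosen so that $N$ is arbitrarily large and $H(N)<n/r$.
\end{lemma}

\begin{proof}
We have $\log N=O(h\log(nh))$, with a constant depending on $r$ and $W$. Use the families of Lemma~\ref{lem:matching} and let their size tend to infinity. If $k=3$, then $\log N=O(h\log h)$, so $H(N)=o(h^2)=o(n)$. If $k=4$, then $\log\log N=O(\sqrt\ell\log\ell)$. Hence $\log H(N)=o(\ell\log\ell)=o(\log n)$.
\end{proof}

We now combine infinitely many scales. It is convenient to allow some slack in the notion of entropy. Say that a family $\B$ is \emph{listable} if there are an $r$ and a $k$-admissible $H$ with the following property. For all large $N$ there is a list of at most $e^{H(N)}$ $r$-blocking subsets of $[N]$ such that every $B\in\B$ contains a set on the list.

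\begin{proposition}\label{prop:glue}
Let $\B_1,\B_2,\dots$ be listable. There is a set $S\subset\N$ which meets every member of every $\B_m$, and a coloring of $\N$ with $2^{14}$ colors which has no monochromatic $k$-term progression with common difference in $S$.
\end{proposition}

\begin{proof}
Let $W_1=1$. Given $W_m$, apply Lemmas~\ref{lem:scale} and~\ref{lem:parameters} with $W=W_m$ to the lists for $\B_m$. We obtain $N_m$, a set $S_m\subset[N_m]\cap W_m\Z$ meeting every member of $\B_m$, and a function $F_m(x)=\sum_ue(\beta_ux)$. Put $W_{m+1}=10^4N_m$. Finally let
\[
S=\bigcup_mS_m,\qquad F(x)=\sum_m\big(F_m(x)-F_m(0)\big).
\]
The series converges, since $|F_m(x)-F_m(0)|\le2\pi|x|/W_m$ by Lemma~\ref{lem:scale}(ii). As $D_d$ annihilates constants, $D_dF=\sum_mD_dF_m$.

Let $d\in S_m$. If $m'<m$, then $d$ is a multiple of the period $N_{m'}$ of $F_{m'}$, so $D_dF_{m'}=0$. By \eqref{eq:symbol} and Lemma~\ref{lem:scale}(iii),
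\[
2.8\le|D_dF_m(x)|\le3.6.
\]
If $m'>m$, then \eqref{eq:lip}, \eqref{eq:symbol}, and $P(1)=0$ give $|D_dF_{m'}(x)|\le151N_m/W_{m'}$. These last bounds sum to less than $0.02$. Thus $2<|D_dF(x)|<4$ for all $x\in\Z$ and $d\in S$, and Lemma~\ref{lem:coloring} supplies the coloring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take one of the families of admissible entropy which make up $\B$, and consider its $\IP_r^*$ members for a fixed $r$. Their intersections with $[N]$ are $r$-blocking, so they form a listable family. Countably many such families cover $\B$, and Proposition~\ref{prop:glue} applies.
\end{proof}

\subsection{Consequences}\label{section:deductions}

We use the Hales--Jewett theorem \cite{hj} in the following form.

\begin{lemma}\label{lem:hj}
For all $j$ and $C$ there is an $r$ with the following property. For every $N$ and every $C$-coloring of $[jN]$, the common differences in $[N]$ of monochromatic $j$-term progressions form an $r$-blocking set.
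\end{lemma}

\begin{proof}
Suppose $g_1+\dots+g_r\le N$. Give $w\in\{0,\dots,j-1\}^r$ the color of $1+\sum_iw_ig_i$. If $r$ is large in terms of $j$ and $C$, there is a monochromatic combinatorial line. It maps to a progression whose common difference is a nonempty subset sum of the $g_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nolist}]
A set which contains an $\IP_r$ set for every $r$ is large, by Lemma~\ref{lem:hj}. It is also a set of measurable $d$-recurrence for every $d$, by the $\IP_r$ Szemer\'edi theorem of Furstenberg and Katznelson \cite{fk}.

Suppose that $\B$ characterizes one of the properties in the corollary, and let $B\in\B$. The complement of $B$ misses $B$, so it lacks that property. Hence $B$ is $\IP_r^*$ for some $r$. Theorem~\ref{thm:main} now gives a set which meets every member of $\B$ and is not a set of topological $(k-1)$-recurrence. Such a set has none of the properties in question, a contradiction.
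\end{proof}

Next we recover the theorem of \cite{alweiss}. Let $\B_m$ consist of the sets
\[
\{n\in\N:\|P_i(n)\|<1/m\text{ for }i\in[m]\},
\]
where the $P_i$ are special generalized polynomials of degree at most $m$ with coefficients in $[-m,m]$. Every nil-Bohr set contains a member of some $\B_m$. Each member meets every large set, so it is $\IP_r^*$ for some $r$ by the argument just given.

To bound the entropy, fix the exponents and evaluate $L(a_1n^{j_1},\dots,a_\ell n^{j_\ell})$ on $[N]$ from the inside out. Suppose the integers $b_n$ produced by the inner brackets are known. They have size $N^{O_m(1)}$. As the next coefficient $a$ runs through $[-m,m]$, the sequence $(\lfloor an^jb_n\rceil)_{n\le N}$ changes only when some $an^jb_n$ crosses a half-integer. This happens at $N^{O_m(1)}$ values of $a$. The same count applies to the final condition $\|an^jb_n\|<1/m$. So $\B_m$ has entropy $O_m(\log N)$, which is $3$-admissible.

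\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
Fix one of the families $\Y$, with values in $X$, and fix $j$ and $\eps$. For $y\in\Y$, let $B(y)$ be the set of common differences of $j$-term progressions whose image under $y$ has diameter less than $\eps$. We claim that $\{B(y):y\in\Y\}$ is listable.

Partition $X$ into finitely many cells of diameter at most $\eps/4$. Choose at most $e^{H(jN)}$ maps $y':[jN]\to X$ which approximate the members of $\Y$ to within $\eps/4$. Each $y'$ colors $[jN]$ by cells, and so gives an $r$-blocking set by Lemma~\ref{lem:hj}. Here $r$ does not depend on $N$ or $y'$. If $y'$ approximates $y$, this set is contained in $B(y)$. Since $N\mapsto H(jN)$ is admissible, the claim follows.

Now apply Proposition~\ref{prop:glue} to the countably many choices of $\Y$, of $j$, and of $\eps\in\{1,1/2,1/3,\dots\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
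Take $k=3$, and consider the sequences
\[
y(n)=\big(a_jn,\ b_jn^2/2\big)_{j\le K}\in(\R/\Z)^{2K},\qquad a_j,b_j\in[0,1],
\]
with the supremum metric. Rounding the coefficients to multiples of $\eps/N^2$ shows that they form a $3$-admissible family. If $y$ has diameter less than $1/(3K)$ on $\{x,x+d,x+2d\}$, then taking first and second differences gives $\|a_jd\|<1/(3K)$ and $\|b_jd^2\|<2/(3K)$. By the preceding proof, the sets
\[
\{d\in\N:\|a_jd+b_jd^2\|<1/K\text{ for all }j\}
\]
form a listable family. Lemmas~\ref{lem:scale} and~\ref{lem:parameters}, with $W=1$, give a set $S\subset[N]$ meeting all of them, and frequencies $\beta_1,\dots,\beta_n$.

Let $p>1510\,nN$, and round each $\beta_u$ to a multiple $\beta_u'$ of $1/p$. By \eqref{eq:lip}, for $d\in S$ this changes the numbers $P(e(\beta_ud))$ by at most $0.1$ in total. So $F(x)=\sum_ue(\beta_u'x)$ is a function on $\Z/p$ with $2<|D_dF(x)|<4$ for $d\in S$. Lemma~\ref{lem:coloring} gives the coloring. Taking $a_j$ and $b_j$ to be multiples of $1/p$ gives the remaining assertion.
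\end{proof}

\section{Proof of Theorem~\ref{thm:field}}

Quadratic forms on $\F_p^L$ have entropy of order $L^2$, so the count of the previous section gains nothing here. We instead use a difference between exact counting and counting modulo $p$.

We build $S$ from a fixed finite word with letters in $\Gamma=\F_p^n$. After an application of Ramsey's theorem, polynomials of degree at most $D$ can only see $n^{O(D)}$ statistics of a subword, each taken modulo $p$. A coloring can count the letters exactly. We will find a word that is exponentially long in $n$, and all of whose nonempty subwords are detected by exact counting.

\subsection{Building an unbalanced word}

\begin{definition}[Balanced word]
A nonempty sequence $g_1,\dots,g_m\in\Gamma$ is \emph{balanced} if there are $x_1,\dots,x_m\in\Gamma$ such that the three multisets
\[
\{x_i\}_{i\le m},\qquad\{x_i+g_i\}_{i\le m},\qquad\{x_i+2g_i\}_{i\le m}
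\]
are equal.
\end{definition}

The point is that asking three multisets to agree imposes linearly many independent equations.

\begin{lemma}\label{lem:rank}
Let $\pi$ and $\tau$ be permutations of $[m]$. Let $V_{\pi,\tau}$ be the space of $\gamma\in\F_p^m$ for which some $\xi\in\F_p^m$ satisfies
\[
\xi_{\pi(i)}=\xi_i+\gamma_i,\qquad\xi_{\tau(i)}=\xi_i+2\gamma_i\qquad(i\in[m]).
\]
Then $\dim V_{\pi,\tau}\le2m/3$.
\end{lemma}

\begin{proof}
Let $I$ be the set of indices which are not fixed by both permutations. It is invariant under $\pi$ and $\tau$. The vector $\gamma$ vanishes outside $I$, and it is a linear function of $\xi|_I$. Moreover, $\xi|_I$ is annihilated by the linear forms
\[
\phi_i(\xi)=\xi_i-2\xi_{\pi(i)}+\xi_{\tau(i)}\qquad(i\in I).
\]
The coefficient of $\xi_i$ in $\phi_i$ is $1$, $-1$, or $2$, so it is nonzero because $p$ is odd. Thus all $|I|$ variables occur among these forms. They must then all occur in any maximal linearly independent subfamily. Each form contains at most three variables, so the rank is at least $|I|/3$. Hence $\dim V_{\pi,\tau}\le2|I|/3$.
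\end{proof}

\begin{lemma}\label{lem:word}
If $M\le p^{n/6}/2$, there are $g_1,\dots,g_M\in\Gamma$ with no balanced subsequence.
\end{lemma}

\begin{proof}
Choose the $g_i$ uniformly and independently. View a subsequence of length $m$ as an $n\times m$ matrix. If it is balanced, there are permutations $\pi,\tau$ such that all $n$ rows lie in $V_{\pi,\tau}$. For given $\pi$ and $\tau$ this has probability at most $p^{-nm/3}$, by Lemma~\ref{lem:rank}. So the probability that some subsequence is balanced is at most
\[
\sum_{m=1}^M\binom Mm(m!)^2p^{-nm/3}\le\sum_{m\ge1}\big(M^2p^{-n/3}\big)^m\le\sum_{m\ge1}4^{-m}<1.\qedhere
\]
\end{proof}

Fix $n$ so large that
\[
M:=(p-1)D(2n)^D+1\le p^{n/6}/2,
\]
and fix $g_1,\dots,g_M$ as in Lemma~\ref{lem:word}. The one-letter word $0$ is balanced, so each $g_i$ is nonzero. Group the coordinates of $\F_p^\omega$ into blocks of length $n$. A point is then a finitely supported sequence $x=(x_1,x_2,\dots)$ of elements of $\Gamma$.

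\begin{definition}
Let $S$ be the set of $s\in\F_p^\omega$ whose nonzero blocks, read from left to right, form a nonempty subsequence of $g_1,\dots,g_M$.
\end{definition}

\subsection{The coloring}

For each nonzero $y\in\Gamma$, record the number of blocks $v$ with $x_v=y$, reduced modulo $M+1$. This is a finite coloring of $\F_p^\omega$.

Suppose that $x$, $x+s$, and $x+2s$ have the same color, where $s\in S$. Let $J$ be the set of nonzero blocks of $s$, so that $1\le|J|\le M$. The three points agree outside $J$. So for each $y\ne0$, the numbers of times that $y$ occurs in $J$ in the three points are congruent modulo $M+1$. These numbers lie between $0$ and $M$, so they are equal. The numbers of occurrences of $0$ in $J$ are then equal as well.

Thus the multisets $\{x_v+ts_v\}_{v\in J}$ coincide for $t=0,1,2$. This says that $(s_v)_{v\in J}$ is balanced, contrary to the choice of the word. We have proved Theorem~\ref{thm:field}(i).

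\subsection{Meeting every variety}

Let $P_1,\dots,P_K$ be polynomials in the first $T$ blocks, of degree at most $D$ and with zero constant term. Every nonconstant monomial can be written uniquely as
\[
\mu_1(x_{v_1})\cdots\mu_r(x_{v_r}),
\]
where $v_1<\dots<v_r$ and the $\mu_i$ are nonconstant monomials in $n$ variables. Call $\mu=(\mu_1,\dots,\mu_r)$ its \emph{type}. There are at most $2^{a-1}n^a$ types of total degree $a$, and hence at most $(2n)^D$ types of total degree at most $D$.

For each $r\le D$, color the $r$-element subsets $\{v_1<\dots<v_r\}$ of $[T]$ by the coefficients in $P_1,\dots,P_K$ of all the monomials involving exactly those blocks. The number of colors does not depend on $T$. Suppose $T$ is large in terms of $p$, $D$, and $K$. By Ramsey's theorem there are blocks $w_1<\dots<w_M$ on which the coefficient of a monomial in $P_j$ depends only on $j$ and the type $\mu$. Denote it by $c_{j,\mu}$.

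For each type $\mu=(\mu_1,\dots,\mu_r)$ of total degree at most $D$, define a polynomial in $M$ new variables by
\[
f_\mu(z_1,\dots,z_M)=\sum_{i_1<\dots<i_r}\ \prod_{t=1}^rz_{i_t}^{p-1}\mu_t(g_{i_t}).
\]
These polynomials vanish at $0$, and their degrees sum to at most $(p-1)D(2n)^D<M$. By the Chevalley--Warning theorem \cite{warning}, they have a common zero $z\ne0$.

Let $s$ have the letter $g_i$ in block $w_i$ whenever $z_i\ne0$, and let all its other blocks be zero. Then $s\in S$. Since $z_i^{p-1}$ is the indicator that $z_i\ne0$, and nonconstant monomials vanish on zero blocks,
\[
P_j(s)=\sum_\mu c_{j,\mu}f_\mu(z)=0\qquad(j\in[K]).
\]
This proves Theorem~\ref{thm:field}(ii) with $L=nT$.\qed

\section{Concluding Remarks and Open Questions}

Our arguments say nothing about Katznelson's question itself, and it is easy to see where they fail for two-term progressions. A matching family with $Z=\{0\}$ has size $O(h)$, so it gives no gain in entropy over Bohr sets. In the finite field argument, every word with sum zero makes the two multisets $\{x_i\}$ and $\{x_i+g_i\}$ agree when the $x_i$ are its partial sums. This is the cyclic shift obstruction noted in \cite{alweiss}.

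For three-term progressions we reach only nearly quadratic entropy. This is the limit of the construction modulo a prime. If $|Z|=2$, the matrix with entries $\prod_{\zeta\in Z}(U_u\cdot V_v-\zeta)$ is diagonal and invertible, and has rank $O(h^2)$.

\begin{question}
Does Theorem~\ref{thm:main} hold for $k=3$ and all families of entropy $(\log N)^{O(1)}$?
\end{question}

In Theorem~\ref{thm:field}, the number of colors is independent of the number of polynomials, but it grows with their degree.

\begin{question}
Is there a single set $S\subset\F_p^\omega$ which satisfies Theorem~\ref{thm:field} for all $D$ at once?
\end{question}

Alweiss also conjectured that approximating the chromatic number of an abelian Cayley graph is NP-hard, and suggested a similar conjecture for longer progressions. We do not prove either statement. Lemmas~\ref{lem:scale}, \ref{lem:parameters}, and~\ref{lem:hj} do rule out the natural algorithm, which searches through a list of structured colorings. Fix $C$ and $A$. For infinitely many $N$, and for any list of at most $\exp((\log N)^A)$ colorings of $[4N]$ with $C$ colors, there is a set $S\subset[N]$ with the following two properties. Every coloring on the list has a monochromatic four-term progression with common difference in $S$, and yet $2^{14}$ colors suffice to avoid all such progressions.

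Finally, the bound in the definition of $4$-admissibility comes from the size of the matching families. It would be interesting to know the true threshold.

\begin{question}
For a fixed $d\ge3$, is topological $d$-recurrence characterized by a countable union of families of entropy $N^{o(1)}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{alweiss} R. Alweiss, \emph{New obstacles to multiple recurrence}, arXiv:2511.21680.

\bibitem{af} R. Alweiss and S. Farhangi, \emph{$2$-large sets and nil-Bohr recurrence: a disproof of the $2$-large is large conjecture}, arXiv:2610.16605.

\bibitem{bbr} D. A. Mix Barrington, R. Beigel, and S. Rudich, \emph{Representing Boolean functions as polynomials modulo composite numbers}, Comput. Complexity 4 (1994), 367--382.

\bibitem{bg} J. Bri\"et and B. Green, \emph{Multiple correlation sequences not approximable by nilsequences}, Ergodic Theory Dynam. Systems 42 (2022), 2711--2722.

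\bibitem{bl} J. Bri\"et and F. Labib, \emph{High-entropy dual functions over finite fields and locally decodable codes}, Forum Math. Sigma 9 (2021); arXiv:2010.14956.

\bibitem{bgl} T. C. Brown, R. L. Graham, and B. M. Landman, \emph{On the set of common differences in van der Waerden's theorem on arithmetic progressions}, Canad. Math. Bull. 42 (1999), 25--36.

\bibitem{efremenko} K. Efremenko, \emph{$3$-query locally decodable codes of subexponential length}, SIAM J. Comput. 41 (2012), 1694--1703.

\bibitem{fk} H. Furstenberg and Y. Katznelson, \emph{An ergodic Szemer\'edi theorem for IP-systems and combinatorial theory}, J. Analyse Math. 45 (1985), 117--168.

\bibitem{green} B. Green, \emph{On Alweiss's example for multiple recurrence}, arXiv:2607.24594.

\bibitem{grolmusz} V. Grolmusz, \emph{Superpolynomial size set-systems with restricted intersections mod $6$ and explicit Ramsey graphs}, Combinatorica 20 (2000), 71--86.

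\bibitem{hj} A. W. Hales and R. I. Jewett, \emph{Regularity and positional games}, Trans. Amer. Math. Soc. 106 (1963), 222--229.

\bibitem{hsy} W. Huang, S. Shao, and X. Ye, \emph{Nil Bohr-sets and almost automorphy of higher order}, Mem. Amer. Math. Soc. 241 (2016), no. 1143.

\bibitem{katznelson} Y. Katznelson, \emph{Chromatic numbers of Cayley graphs on $\Z$ and recurrence}, Combinatorica 21 (2001), 211--219.

\bibitem{veech} W. A. Veech, \emph{The equicontinuous structure relation for minimal Abelian transformation groups}, Amer. J. Math. 90 (1968), 723--732.

\bibitem{warning} E. Warning, \emph{Bemerkung zur vorstehenden Arbeit von Herrn Chevalley}, Abh. Math. Sem. Univ. Hamburg 11 (1935), 76--83.

\bibitem{yekhanin} S. Yekhanin, \emph{Towards $3$-query locally decodable codes of subexponential length}, J. ACM 55 (2008), Article 1.

\end{thebibliography}

\end{document}
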